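\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Sparse analytic systems by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E50, 26E05, 30D20, 54E52}
\keywords{Wetzel's Problem, analytic functions, Continuum Hypothesis, Baire category}

\begin{document}

\begin{abstract}
Cody, Cox and Lee~\cite{CCL} strengthened Erd\H{o}s' solution of Wetzel's Problem by showing that the Continuum Hypothesis holds exactly when there is a \emph{sparse analytic system}. Their proof rests on a back-and-forth construction that controls a function together with its inverse. We give a short, self-contained proof without that construction. After a rotation of the plane by $45^\circ$, the required graphs come from a series of functions fixed in advance, with generic coefficients.
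\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

The subject of this note goes back to a question of John Wetzel, whose history is told by Garcia and Shoemaker~\cite{GS}:
\begin{quote}
\textbf{Wetzel's Problem:} Can uncountably many analytic functions on one domain take, between them, only countably many values at each point?
\end{quote}
The answer depends on the Continuum Hypothesis (CH).

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm_Erdos}
Such a family of functions exists if and only if CH holds.
\end{theorem}

Cody, Cox and Lee asked for more: the graphs should cover the plane, and the inverse functions should also take few values. Write $P=(x_P,y_P)$ for $P\in\R^2$. A \textbf{sparse (real) analytic system} is a family $\{f_P : P\in\R^2\}$ with two properties:
\begin{enumerate}
\item each $f_P:\R\to\R$ is an increasing analytic bijection, and $f_P(x_P)=y_P$;
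\item each $z\in\R$ gives rise to countable sets
\[
\{f_P(z) : P\in\R^2,\ x_P\ne z\}
\quad\text{and}\quad
\{f_P^{-1}(z) : P\in\R^2,\ y_P\ne z\}.
\]
\end{enumerate}
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[Cody--Cox--Lee~\cite{CCL}]\label{thm_Main}
CH holds if and only if there is a sparse real analytic system.
\end{theorem}

Nearly all the work in \cite{CCL} goes into an interpolation theorem. It is proved by a recursion that alternates between $f$ and $f^{-1}$, maintains seven inductive conditions, and has four cases. Every correction term must be built to spare the points settled before it. Aldi, Buffkin, Cline and Cox~\cite{ABCC} use the same recursion, with an eighth condition, to extend Theorem~\ref{thm_Main} to Denjoy--Carleman classes.

We instead parametrize the graph of $f$ by $t=(x+y)/2$, which we call time. The requirements on $f$ and on $f^{-1}$ can then be given a single form: \emph{the graph crosses a given line at a rational time}. We use a series that has only finitely many nonzero terms at each rational time. A crossing at a rational time is therefore unaffected by all late coefficients, while a crossing at an irrational time can be moved by any one coefficient. These two observations say that each requirement is open and dense, and the Baire category theorem meets all of them at once. No sequence of approximations has to be constructed, and no settled points have to be recorded.

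Sparse systems were introduced for the sake of a problem about prediction. For a nonempty set $S$, an \textbf{$S$-predictor} $\mathcal P$ assigns an element of $S$ to each function $G:(-\infty,t)\to S$, where $t\in\R$. It is \textbf{good} if every $F:\R\to S$ satisfies $\mathcal P(F\restriction(-\infty,t))=F(t)$ for almost every $t$. Good predictors always exist, by a theorem of Hardin and Taylor~\cite{HT}. Call $\mathcal P$ \textbf{analytic-anonymous} if $\mathcal P(G\circ\varphi)=\mathcal P(G)$ for all such $G$ and all increasing analytic bijections $\varphi:\R\to\R$. Here $G\circ\varphi$ has domain $(-\infty,\varphi^{-1}(t))$.

\begin{question}[Bajpai--Velleman~\cite{BV}]\label{q_BV}
Does every nonempty set $S$ have a good analytic-anonymous $S$-predictor?
\end{question}

\begin{theorem}[Cody--Cox--Lee~\cite{CCL}]\label{thm_Predict}
Under CH, some nonempty set $S$ has no such predictor.
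\end{theorem}

The category argument is in Section~\ref{sec_Interpolation}, and Theorem~\ref{thm_Main} follows in Section~\ref{sec_Main}. These two sections contain the entire proof, and use only textbook facts. Section~\ref{sec_Predict} recalls the deduction of Theorem~\ref{thm_Predict}, and Section~\ref{sec_Concluding} compares our functions with those of \cite{CCL}.

\section{A generic interpolation theorem}\label{sec_Interpolation}

Analytic order-isomorphisms between countable dense sets have been studied by Franklin~\cite{Franklin}, Barth and Schneider~\cite{BS}, Nienhuys and Thiemann~\cite{NT}, and Gauthier~\cite{Gauthier}, among others. Theorem~5 of \cite{CCL} belongs to this line of work. We replace it with the following statement, which does not need CH.

\begin{theorem}\label{thm_Interpolation}
Let $P\in\R^2$, and let $W\subseteq\R$ be countable. There is an increasing analytic bijection $f:\R\to\R$ such that $f(x_P)=y_P$ and:
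\begin{enumerate}
\item $w+f(w)\in\Q$ for every $w\in W\setminus\{x_P\}$;
\item $w+f^{-1}(w)\in\Q$ for every $w\in W\setminus\{y_P\}$.
\end{enumerate}
\end{theorem}

Several ingredients of the proof are borrowed. Parametrizing a monotone graph by $x+y$ is the device of Minty~\cite{Minty}. Series that terminate at each point of a countable set go back to Weierstrass and St\"ackel~\cite{Stackel}. The Gaussian factor, the bounds \eqref{eq_Small}, and the quotient used to adjust a coefficient all occur in Gauthier's back-and-forth argument \cite[Section~2]{Gauthier}. Meeting countably many dense sets is a familiar substitute for back-and-forth; see \cite{MW}. What we have not found elsewhere is the use of the rotation to make one fixed series serve for both $f$ and $f^{-1}$.

We first describe a complete metric space of curves through $P$, and then show that a generic one works.

\subsection{A space of curves}

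Write $P=(p-q,\,p+q)$. For $n\ge1$ let
\[
h_n(z)=\varepsilon_n\,(z-p)\,e^{-z^2}\sin(n!\,\pi z),
\]
where $\varepsilon_n>0$ is so small that
\begin{equation}\label{eq_Small}
|h_n(z)|\le 3^{-n}\quad(z\in\C,\ |z|\le n),
\qquad
|h_n'(t)|\le 3^{-n}\quad(t\in\R).
\end{equation}
Such an $\varepsilon_n$ exists because the Gaussian factor makes the derivative bounded on $\R$.

Let $X$ be the set of all sequences $c=(c_1,c_2,\dots)$ of numbers in $(-1,1)$. Give distinct sequences distance $2^{-n}$, where $n$ is the first index at which they differ. A Cauchy sequence in this metric is eventually constant in each coordinate, so $X$ is complete. For $c\in X$ put
\[
g_c=q+\sum_{n\ge1}c_nh_n,
\qquad
\gamma_c(t)=\bigl(t-g_c(t),\ t+g_c(t)\bigr)\quad(t\in\R).
\]
By \eqref{eq_Small} the series converges uniformly on compact subsets of $\C$. Thus $g_c$ is entire, and on $\R$ it is real-valued with $|g_c'|\le\frac12$. The coordinates $u(t)=t-g_c(t)$ and $v(t)=t+g_c(t)$ have derivative at least $\frac12$, so they are increasing analytic bijections of $\R$ with analytic inverses. Hence $\gamma_c$ traces the graph of the increasing analytic bijection $v\circ u^{-1}$. Since $g_c(p)=q$, we have $\gamma_c(p)=P$.

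\subsection{Crossing lines at rational times}

\begin{lemma}\label{lem_OpenDense}
If $L$ is a horizontal or vertical line that misses $P$, then
\[
U_L=\{c\in X : \gamma_c(r)\in L\text{ for some }r\in\Q\}
\]
is open and dense in $X$.
\end{lemma}

\begin{proof}
For rational $r$ we have $h_n(r)=0$ as soon as $n!\,r\in\Z$. So $\gamma_c(r)$ depends on only finitely many coordinates of $c$, and $U_L$ is open.

For density, it suffices to show that for every $c\in X\setminus U_L$ and every $n$, we can move $c$ into $U_L$ by changing $c_n$ alone. The condition $\gamma_c(t)\in L$ reads $g_c(t)=\ell(t)$, where $\ell(t)=t-w$ for the line $x=w$, and $\ell(t)=w-t$ for the line $y=w$. Both coordinates of $\gamma_c$ are onto, so $\gamma_c(s)\in L$ for some $s\in\R$. Here $s$ is irrational because $c\notin U_L$, and $s\ne p$ because $P\notin L$. Therefore $h_n(s)\ne0$, and
\[
\delta(t)=\frac{\ell(t)-g_c(t)}{h_n(t)}
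\]
is defined and continuous near $s$, with $\delta(s)=0$. Take a rational $r$ so close to $s$ that $c_n+\delta(r)\in(-1,1)$, and obtain $c'$ from $c$ by adding $\delta(r)$ to $c_n$. Then
\[
g_{c'}(r)=g_c(r)+\delta(r)h_n(r)=\ell(r),
\]
so $c'\in U_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_Interpolation}]
Consider those lines $x=w$ and $y=w$, with $w\in W$, that miss $P$. There are countably many, so the Baire category theorem gives a $c$ that lies in $U_L$ for every such line $L$. Let $f$ be the bijection whose graph is traced by $\gamma_c$. Its graph meets each such $L$ in exactly one point. That point is $\gamma_c(r)$ for some $r\in\Q$, and so its coordinates have the rational sum $2r$.
\end{proof}

\section{Proof of Theorem \ref{thm_Main}}\label{sec_Main}

What remains is counting, for which we follow Erd\H{o}s~\cite{Erdos}, as does \cite{CCL}.

Suppose that $\{f_P : P\in\R^2\}$ is a sparse analytic system, and fix $Y\subseteq\R$ of size $\aleph_1$. The functions $f_{(0,y)}$ for $y\in Y$ take different values at $0$. By the identity theorem, any two of them agree on only a countable set. At each $z\ne0$ they take only countably many values, so some two of them agree at $z$. Thus $\R\setminus\{0\}$ is a union of $\aleph_1$ countable sets, and CH holds.

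Conversely, assume CH, and fix a well-ordering $\prec$ of $\R$ in which every real has countably many predecessors. For each $P\in\R^2$, let $f_P$ be given by Theorem~\ref{thm_Interpolation} for the point $P$ and the countable set
\[
W_P=\{w\in\R : w\preceq x_P\ \text{ or }\ w\preceq y_P\}.
\]
Fix $z\in\R$. If $z\notin W_P$, then both coordinates of $P$ precede $z$, and there are only countably many such $P$. For every other $P$, the countable set $\Q-z$ contains $f_P(z)$ if $z\ne x_P$, and contains $f_P^{-1}(z)$ if $z\ne y_P$. Hence $\{f_P : P\in\R^2\}$ is a sparse analytic system. \qed

\section{Proof of Theorem \ref{thm_Predict}}\label{sec_Predict}

This argument is essentially due to Bajpai and Velleman~\cite{BV}; see also \cite{CE} and \cite{CCL}. We include it for completeness.

Assume CH and take a sparse analytic system. Form an undirected graph on $\R$ by joining $x$ to $f_P(x)$ whenever $x\ne x_P$. Every neighbor of $z$ is either some $f_P(z)$ with $z\ne x_P$, or some $f_P^{-1}(z)$ with $z\ne y_P$. So each vertex has countably many neighbors, and each connected component is countable. Let $S$ be the set of components, and let $F:\R\to S$ send each real to its component.

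For any $s,t\in\R$, the function $f_{(s,t)}$ maps $(-\infty,s)$ onto $(-\infty,t)$ and keeps each $x<s$ in its component. That is,
\[
\bigl(F\restriction(-\infty,t)\bigr)\circ f_{(s,t)}=F\restriction(-\infty,s).
\]
An analytic-anonymous predictor must therefore make the same guess about $F$ at every $t$. That guess is correct on just one component, which is countable, so the predictor is not good. \qed

\section{Concluding Remarks}\label{sec_Concluding}

The interpolation theorem of \cite{CCL} has two features that Theorem~\ref{thm_Main} does not call for. It allows an arbitrary partition of $\R$ into dense sets, which we have not tried to do, and its functions extend to entire functions. Our $f$ has an entire parametrization, but we have shown only that $f$ itself is real analytic.

If entire functions are wanted, the same idea provides them, at the price of a less explicit series. For $c\in X$ let $f_0(z)=z-x_P+y_P$ and $f_n=f_{n-1}+c_nh_n$, where now
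\[
h_n(z)=\varepsilon_n\,(z-x_P)\,e^{-z^2}\sin\bigl(n!\,\pi\,(z+f_{n-1}(z))\bigr).
\]
Since $f_{n-1}'$ is bounded on $\R$, we can choose $\varepsilon_n>0$, depending only on $c_1,\dots,c_{n-1}$, so that \eqref{eq_Small} holds. Then $f=\lim f_n$ is entire, passes through $P$, and is real on $\R$ with $f'\ge\frac12$. Let $U_L$ now consist of those $c$ for which the graph of some $f_m$ meets $L$ at a point $(x,y)$ with $m!\,(x+y)\in\Z$. All later terms vanish at such an $x$, so $f(x)=y$. This set is plainly open. For density, suppose that $c\notin U_L$ and that $c_m=0$ for all $m\ge n$. Then the graph of $f_{n-1}$ meets $L$ at a point $(x_0,y_0)\ne P$ with $x_0+y_0\notin\Q$, so $h_n(x_0)\ne0$. Replacing $c_n$ by $(y-f_{n-1}(x))/h_n(x)$, for a nearby $(x,y)\in L$ with $x+y\in\Q$, moves $c$ into $U_L$. The rest of the proof is unchanged.

Our argument does not bear on the problem, raised in \cite{CCL}, of answering Question~\ref{q_BV} without CH.

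\end{document}
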